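\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bp}{\mathbf p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Totally Real Curve Counts on the Quadric]{Totally Real Curve Counts on the Quadric, Floor Diagrams, and Real Hurwitz Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many of the curves of bidegree $(a,b)$ and genus $g$ through generic real points of $\PP^1\times\PP^1$ can be real. For $a=2$ we show that all of them can be real, for every $b$ and $g$. For any fixed $a$ and $g$, a positive proportion can be real as $b\to\infty$. The proportion that we obtain is the ratio of a real Hurwitz number to the complex one. In genus zero it follows that both the Gromov--Witten upper bound and the Welschinger lower bound are attained up to constant factors, although their ratio grows like $b^{a-1}$.
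\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Fulton \cite[p.~55]{Fu} asked how many solutions of an enumerative problem can be real. The problem is called \emph{maximal} if all its solutions are real for some generic real choice of the conditions. The problem of conics tangent to five conics is maximal \cite{RTV}, and so is every Schubert problem on a Grassmannian \cite{Va}.

Much less is known for curves of given degree and genus through points of a surface. The $12$ rational plane cubics through eight points can all be real, and the analogous question in higher degree is discussed in \cite[Remark 3.7]{So}. In genus zero, the number of real curves lies between the Welschinger invariant \cite{We} and the Gromov--Witten invariant. For large multiples of an ample class on the plane or the quadric, the logarithms of these two bounds are asymptotically equivalent \cite{IKS}. This leaves an exponential factor undetermined, and does not say whether either bound is close to being attained.

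The real correspondence theorems of Mikhalkin \cite{Mi} and Shustin \cite{Sh}, extended to toric varieties of any dimension by Arg\"uz--Bousseau \cite{AB}, compute the number of real curves near a tropical limit. They attach to each tropical curve some sign conditions on the points, which decide whether it has real lifts. To obtain many real curves, one has to satisfy the conditions of exponentially many tropical curves at once. We do so here for the quadric. The closest earlier work is that of Bertrand \cite{Be}, who used this strategy to prove maximality for smooth plane curves passing through points and tangent to two lines.

\subsection{Main results}
Let $X=\PP^1\times\PP^1$, with coordinates $(x,y)$ and the standard real structure. A curve has \emph{bidegree} $(a,b)$ if $x$ has degree $a$ on it and $y$ has degree $b$. We assume throughout that $a\ge2$, and we put
\[ n=2a+2b-1+g,\qquad r=2a-2+2g. \]
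Let $N(a,b,g)$ be the number of irreducible complex curves of bidegree $(a,b)$ and geometric genus $g$ through $n$ generic points. For a generic configuration $\bp$ of $n$ real points, let $R(\bp)$ be the number of these curves which are real.

Recall that a field $k$ is \emph{large} if every smooth curve over $k$ with one rational point has infinitely many. The fields $\R$ and $\Q_p$ are large.

\begin{theorem}[=Theorem \ref{thm:max}]\label{thm:A}
Let $b\geq1$ and $0\le g\le b-1$. There is a generic configuration of $2b+3+g$ real points of $X$ such that all the
\[ N(2,b,g)=4^{\,b-1-g}\binom{b+g+1}{2g+2} \]
curves of bidegree $(2,b)$ and genus $g$ through it are real. The same holds with $\R$ replaced by any large field of characteristic zero.
\end{theorem}

Equivalently, the problem of plane curves of degree $d$ and any genus with a given $(d-2)$-fold point is maximal (Corollary \ref{cor:plane}). The $12$ cubics are the case $d=3$, $g=0$. To our knowledge, this is the first family of maximal problems of curves through points in which the genus and the number of nodes are both unbounded.

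For larger $a$, the answer involves Hurwitz numbers. Let $a!\,H_{a,g}$ be the number of tuples $(\tau_1,\dots,\tau_r)$ of transpositions which generate $S_a$ and satisfy $\tau_r\cdots\tau_1=1$. Let $a!\,H^{\R}_{a,g}$ be the number of those tuples for which
\[ (\tau_j\cdots\tau_1)^2=1\qquad\text{for all } j. \]
The simple Hurwitz number $H_{a,g}$ counts covers of $\PP^1$ of degree $a$ and genus $g$ with $r$ given simple branch points. If the branch points lie in $\R$, then $H^{\R}_{a,g}$ counts the real covers whose fiber over $\infty$ consists of real points; see \cite{GMR}. It is positive, since one can take $\tau_{2j-1}=\tau_{2j}$ for all $j$.

\begin{theorem}[=Theorem \ref{thm:ratio}]\label{thm:B}
Fix $a$ and $g$. There are generic real configurations $\bp_b$ such that, as $b\to\infty$,
\[ \frac{R(\bp_b)}{N(a,b,g)}=\frac{H^{\R}_{a,g}}{H_{a,g}}+O(1/b). \]
No larger limit is possible near the stretched tropical limits of Definition \ref{def:stretched}.
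\end{theorem}

For $a=3$ the two numbers of tuples are $3^{g+2}-3$ and $3^{2g+3}-3$, so the limit is $1/(3^{g+1}+1)$. In particular, a quarter of the rational curves of bidegree $(3,b)$ can be real asymptotically.

Our last result gives the order of magnitude of both extreme values of $R(\bp)$ in genus zero. Let $W(a,b)$ be the Welschinger invariant with real point constraints. We write $A\asymp B$ if $A/B$ lies between two positive constants for all large $b$. All implied constants depend only on $a$ and $g$.

\begin{theorem}[=Theorem \ref{thm:extremes}]\label{thm:C}
Fix $a$ and let $g=0$. As $\bp$ ranges over all generic real configurations,
\[ \min_{\bp}R(\bp)\asymp W(a,b)\asymp b^{a-1}a^{2b},\qquad
\max_{\bp}R(\bp)\asymp N(a,b,0)\asymp b^{2a-2}a^{2b}. \]
\end{theorem}

The proofs use the floor diagrams of Brugall\'e--Mikhalkin \cite{BM} and have two steps. First, we show that the field of definition of a curve with a given floor diagram contains an explicit radical for each pair of a floor and an adjacent elevator. The signs of the radicands play the role of the sign conditions in \cite{Mi,Sh,AB}. Fields of definition of lifts of tropical curves are also studied by Jaramillo Puentes--Pauli \cite{JP}; we give a direct argument which needs only the complex correspondence theorem. If the points are positive and increasing in both coordinates, then all the radicands are squares for a class of diagrams that we call simple. For $a=2$ every diagram is simple.

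Second, we show that for $b\to\infty$ almost all curves come from subdivisions of the monodromy graphs of Cavalieri--Johnson--Markwig \cite{CJM}. Among these, the simple diagrams correspond to the tuples counted by $H^{\R}_{a,g}$.

\subsection{Future directions}
We do not decide whether the problem of rational plane curves through $3d-1$ points is maximal for all $d$, nor whether the problem of bidegree $(a,b)$ is maximal for $a\ge3$. The upper bound in Theorem \ref{thm:B} is proved only near stretched tropical limits. It would be very interesting to have a bound $R(\bp)\le(1-c)N(a,b,g)$, with $c>0$, valid for $a\geq 3$, large $b$ and all configurations.

\subsection{Plan of the paper}
In \S\ref{sec:floor} we recall floor diagrams and the correspondence theorem. In \S\ref{sec:fields} we study fields of definition, and in \S\ref{sec:max} we prove Theorem \ref{thm:A}. In \S\ref{sec:hurwitz} we count floor diagrams asymptotically. Theorems \ref{thm:B} and \ref{thm:C} are proved in \S\ref{sec:asym}.

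\section{Floor diagrams and tropical curves}\label{sec:floor}

\subsection{Floor diagrams}
We follow \cite[\S3]{BM}, for a rectangular Newton polygon.

\begin{definition}
A \emph{floor diagram} $D$ is a connected oriented graph of first Betti number $g$, with $b$ vertices and a positive integer weight $w(e)$ on each edge $e$, subject to the following conditions.
\begin{itemize}
\item[(i)] There are $a$ incoming and $a$ outgoing unbounded edges, all of weight $1$.
\item[(ii)] At each vertex, the incoming and the outgoing edges have the same total weight.
\item[(iii)] The vertices and edges, of which there are $n$ in total, are marked bijectively by $1,\dots,n$, and the marks increase along oriented paths.
\end{itemize}
Vertices are called \emph{floors} and edges are called \emph{elevators}. The \emph{multiplicity} of $D$ is $m(D)=\prod_e w(e)^2$.
\end{definition}

We consider diagrams up to isomorphism, and we identify each floor or elevator with its mark. A \emph{flag} is a pair $\phi=(v,e)$ of a floor and an adjacent elevator. We put $w(\phi)=w(e)$, and we put $\epsilon(v,e)=1$ if $e$ enters $v$ and $\epsilon(v,e)=-1$ if $e$ leaves $v$. The flags are the edges of a graph on the set $\{1,\dots,n\}$. A set of flags is a \emph{forest} if it contains no cycle of this graph.

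\subsection{Stretched families}
Let $U\subset X^n$ be a dense open subset, defined over $\Q$, over which the curves counted by $N(a,b,g)$ are nodal, are smooth at the $n$ points, and form a finite \'etale cover. A configuration is \emph{generic} if it lies in $U$. The results hold for any choice of $U$.

\begin{definition}\label{def:stretched}
A \emph{stretched family} $\bP$ consists of $n$ points
\[ P_i=(x_i,y_i)=(\xi_i t^{-\alpha_i},\eta_i t^{-\beta_i}),\qquad \xi_i,\eta_i\in\R,\quad \alpha_i,\beta_i\in\Z, \]
with the following properties. The $2n$ numbers $\xi_i,\eta_i$ are algebraically independent over $\Q$. The points $(\alpha_i,\beta_i)$ are in tropical general position and the $\beta_i$ are distinct. The differences $\alpha_{i+1}-\alpha_i$ are positive, and large enough compared with $\max|\beta_j-\beta_k|$ for the floor decomposition of \cite[\S5]{BM} to hold.

The family is \emph{monotone} if moreover all $\xi_i,\eta_i$ are positive, all $\alpha_i,\beta_i$ are even, and $\beta_1<\dots<\beta_n$.
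\end{definition}

Monotone families exist, since the conditions on $(\alpha_i,\beta_i)$ are preserved by doubling. A stretched family has algebraically independent coordinates, so it is a point of $U$ over the complete valued field
\[ K=\Q(\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_n)(\!(t)\!)\subset\R(\!(t)\!),\qquad \log|t|=-1. \]
Let $S(\bP)$ be the set of the $N(a,b,g)$ curves through $\bP$ over $\overline K$.

\subsection{The correspondence theorem}
Let $C$ be the normalization of a curve in $S(\bP)$, and let $Q_i\in C$ be the point above $P_i$. Let $C^{\rm an}$ be its Berkovich analytification over the completion of $\overline K$. Let $\Gamma\subset C^{\rm an}$ be the minimal skeleton of $C$ punctured at the zeros and poles of $x$ and $y$. The tropicalization of the curve is the map
\[ h=(\log|x|,\log|y|)\colon\Gamma\longrightarrow\R^2. \]
We use Mikhalkin's correspondence theorem \cite{Mi} in its version over valued fields \cite{Sh,Ty}, together with the floor decomposition \cite[\S5]{BM}. Our coordinates are exchanged with respect to \cite{BM}.

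\begin{theorem}\label{thm:corr}
Let $\bP$ be a stretched family. For every curve in $S(\bP)$, the following hold.
\begin{itemize}
\item[(i)] The graph $\Gamma$ is trivalent of first Betti number $g$, the residue curves at its vertices are rational, and $h$ is an immersion. No point $Q_i$ retracts to a vertex.
\item[(ii)] Call an edge of $\Gamma$ an elevator if $\log|y|$ is constant on it. The other edges form $b$ disjoint paths, called floors. The function $\log|y|$ maps each floor isometrically onto $\R$, and $\log|x|$ is constant on its two ends. Exactly one of the points $Q_i$ retracts to each floor and to each elevator.
\item[(iii)] Contract the floors, orient the elevators by increasing $\log|x|$, weight them by the slope of $\log|x|$, and mark floors and elevators by the indices of the points $Q_i$. The result is a floor diagram.
\end{itemize}
Each floor diagram $D$ arises from exactly $m(D)$ curves in $S(\bP)$.
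\end{theorem}

Let $S_D\subset S(\bP)$ be the set of curves with diagram $D$. The Galois group of $K$ preserves the absolute value on $\overline K$, so it preserves $S_D$. Thus $S_D$ corresponds to an \'etale $K$-algebra $\cA_D$ of dimension $m(D)$. Its factors are the fields of definition of the curves in $S_D$, one for each Galois orbit.

Let $\mathbf R$ be the real closed field of real Puiseux series, in which $t>0$. Let $R_D(\bP)$ be the number of $K$-homomorphisms $\cA_D\to\mathbf R$, that is, of curves with diagram $D$ defined over $\mathbf R$. By the Tarski--Seidenberg principle, the real configuration $\bP(t)$ is generic for every sufficiently small real $t>0$, and
\begin{equation}\label{eq:R}
R(\bP(t))=\sum_D R_D(\bP).
\end{equation}
We denote this number by $R(\bP)$.

\section{Fields of definition of floor decomposed curves}\label{sec:fields}

We fix a stretched family $\bP$ and a floor diagram $D$.

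\subsection{The radical attached to a flag}
For a flag $\phi=(v,e)$ of $D$, define
\begin{equation}\label{eq:A}
A_\phi=\frac{x_e}{x_v}\prod_{e'\neq e}\left(\frac{y_v-y_{e'}}{y_e-y_{e'}}\right)^{\epsilon(v,e')w(e')}\in K^\times,
\end{equation}
where $e'$ runs over the other elevators adjacent to $v$.

\begin{lemma}\label{lem:root}
Let $L$ be the field of definition over $K$ of a curve in $S_D$. For every flag $\phi$, the element $A_\phi$ is a $w(\phi)$-th power in $L$.
\end{lemma}

\begin{proof}
Write $\phi=(v,e)$ and $w=w(e)$. The normalization $C$ and the points $Q_i$ are defined over $L$. So is the rational function
\[ f=x\prod_{e'\ne e}(y-y_{e'})^{-\epsilon(v,e')w(e')}, \]
and $A_\phi=f(Q_e)/f(Q_v)$. Let $\gamma\subset C^{\rm an}$ be the arc which goes from $Q_v$ to the skeleton, follows the floor $v$ and then the elevator $e$, and leaves the skeleton to end at $Q_e$. We claim that $f$ has an analytic $w$-th root near each point of $\gamma$.

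We use the following standard facts \cite{BPR}. The preimage of an open edge of $\Gamma$ under the retraction is an open annulus or a punctured disc. An invertible function on it has the form $cT^k(1+u)$, where $T$ is a coordinate, $|u|<1$, and $\pm k$ is the slope of the logarithm of its absolute value. At a vertex, the orders of the reduction of a function are minus the outgoing slopes. Since the residue characteristic is zero, the binomial series gives a $w$-th root of $1+u$ wherever $|u|<1$.

\emph{Open edges.} Parametrize the floor $v$ by $s=\log|y|$. An adjacent elevator $e'$ is attached at $s=\beta_{e'}$, and these values are distinct. So on the preimage of an open edge of $v$, and on the preimage of the open edge $e$, we have $|y|\ne|y_{e'}|$ for all $e'\ne e$. Hence $f$ is invertible on these sets, and $|y-y_{e'}|=\max(|y|,|y_{e'}|)$ there.

Along $v$, the slope of $\log|x|$ is zero for $s\ll0$. By the balancing condition, it jumps by $\epsilon(v,e')w(e')$ at $s=\beta_{e'}$. In $\log|f|$ all these jumps are cancelled, except the one at $\beta_e$. So the slope of $\log|f|$ along $v$ is $0$ or $\pm w$. Along $e$ it equals the slope of $\log|x|$, which is $\pm w$. This proves the claim at all points of $\gamma$ other than vertices of $\Gamma$.

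\emph{Vertices.} Consider the vertex of $v$ at which an elevator $e'$ is attached, where now $e'=e$ is allowed. The reduction $Y$ of $y/y_{e'}$ has one simple zero and one simple pole, in the two directions of the floor. So it is a coordinate on the residue curve. On the preimage of the open edge $e'$, the function $y/y_{e'}$ is invertible, has slope zero, and takes the value $1$ at $Q_{e'}$. Hence $|y/y_{e'}-1|<1$ there, and the direction of $e'$ is the point $Y=1$.

Up to a constant, the reduction of $x$ is therefore $Y^k(Y-1)^{\epsilon(v,e')w(e')}$ for some $k$. The function $y-y_{e'}$ reduces to $Y-1$. For any other elevator $e''$ adjacent to $v$, the function $y-y_{e''}$ reduces to $1$ or to $Y$. It follows that $f$ reduces to $Y^l$ if $e'\neq e$, and to $Y^l(Y-1)^{\pm w}$ if $e'=e$. Here $l$ is a slope of $\log|f|$ along $v$, so $w$ divides $l$. We can thus write $f=cF^w(1+u)$, with $c$ a constant, $F$ a rational function of $y$, and $|u|<1$ at the vertex. The inequality persists in a neighbourhood, and the claim follows.

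\emph{Galois invariance.} Consider the $\mu_w$-torsor $z^w=f$ over the locus where $f$ is regular and nonzero. It is defined over $L$. By the claim, it is a topological covering over $\gamma$. So $\gamma$ has exactly $w$ lifts, and they are translates of each other under $\mu_w$. If a lift has endpoints $(Q_v,z_v)$ and $(Q_e,z_e)$, then $z_e/z_v$ is a $w$-th root of $A_\phi$ which does not depend on the lift.

The group $\operatorname{Gal}(\overline K/L)$ preserves $\Gamma$ and $h$, and fixes each $Q_i$. It therefore preserves each floor and each elevator, and so the arc $\gamma$. Hence it permutes the lifts of $\gamma$ and fixes $z_e/z_v$. This shows that $z_e/z_v\in L$.
\end{proof}

\subsection{Counts of real lifts}
Let $\nu_\phi\in\{0,1,2\}$ be the number of $w(\phi)$-th roots of $A_\phi$ in $\mathbf R$.

\begin{proposition}\label{prop:kummer}
Let $\cF$ be a forest of flags of $D$. Then
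\[ B_\cF=K[z_\phi:\phi\in\cF]\big/\big(z_\phi^{w(\phi)}-A_\phi\big) \]
is a field, and $\cA_D$ admits the structure of a $B_\cF$-algebra. Consequently,
\begin{equation}\label{eq:upper}
R_D(\bP)\le m(D)\prod_{\phi\in\cF}\frac{\nu_\phi}{w(\phi)}.
\end{equation}
If $\prod_{\phi\in\cF}w(\phi)=m(D)$, then $\cA_D\simeq B_\cF$.
\end{proposition}

\begin{proof}
For $\phi=(v,e)$ put $\rho_\phi=\xi_e/\xi_v$. Then $A_\phi/\rho_\phi\in\Q(\eta)(\!(t)\!)^\times$. View $\cF$ as a forest on $\{1,\dots,n\}$, and let $\xi'$ consist of one variable $\xi_i$ from each of its components. The elements $\rho_\phi$, $\xi'$, $\eta$ are $2n$ generators of $\Q(\xi,\eta)$, so they are algebraically independent.

Let $\kappa$ be an algebraic closure of $\Q(\xi',\eta)$, and let $M$ be a common multiple of the weights. The field $K'=\kappa(\rho)(\!(t^{1/M})\!)$ contains $K$, and $A_\phi/\rho_\phi$ is a $w(\phi)$-th power in $K'$. Hence
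\[ B_\cF\otimes_KK'\simeq\kappa\big(\rho_\phi^{1/w(\phi)}:\phi\in\cF\big)(\!(t^{1/M})\!). \]
This is a field, so $B_\cF$ is a field.

By Lemma \ref{lem:root}, $B_\cF$ maps to each factor of $\cA_D$. So $\cA_D$ is a $B_\cF$-algebra, of dimension $m(D)/\prod_{\cF}w(\phi)$. There are $\prod_\cF\nu_\phi$ homomorphisms $B_\cF\to\mathbf R$ over $K$, and the number of extensions of each to $\cA_D$ is at most this dimension. This proves \eqref{eq:upper}. The last assertion is the case of dimension one.
\end{proof}

\begin{definition}
A floor diagram is \emph{simple} if its weights are at most $2$ and every floor adjacent to an elevator of weight $2$ has valence at most $3$.
\end{definition}

Such a floor has the elevator of weight $2$ alone on one side. On the other side it has either one elevator of weight $2$ or two elevators of weight $1$. Let $N^{\rm s}(a,b,g)$ be the sum of $m(D)$ over the simple diagrams.

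\begin{proposition}\label{prop:simple}
Let $\bP$ be monotone and let $D$ be simple. Then every curve in $S_D$ is defined over
\[ K^+=\Q\big(\sqrt{\xi_i},\sqrt{\eta_i}:1\le i\le n\big)(\!(t)\!)\subset\R(\!(t)\!). \]
In particular $R(\bP)\ge N^{\rm s}(a,b,g)$.
\end{proposition}

\begin{proof}
Let $\cF$ be the set of flags of weight $2$. At most one elevator of weight $2$ enters a given floor, and at most one leaves it. As the marks increase along oriented paths, $\cF$ is a disjoint union of paths. Each elevator of weight $2$ is bounded and so belongs to two flags. Thus $2^{|\cF|}=m(D)$, and $\cA_D\simeq B_\cF$ by Proposition \ref{prop:kummer}.

It remains to show that $A_\phi$ is a square in $K^+$ for every $\phi=(v,e)\in\cF$. All the $x_i$ and $y_i$ are squares in $K^+$. If $v$ is bivalent, the exponent in \eqref{eq:A} is $\pm2$, and we are done. Otherwise, let $e'$ be one of the two elevators of weight $1$ at $v$. It lies on the side of $v$ opposite to $e$, so either $e'<v<e$ or $e<v<e'$. Since $|y_1|<\dots<|y_n|$, the leading term of
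\[ \frac{y_v-y_{e'}}{y_e-y_{e'}} \]
is $y_v/y_e$ in the first case and $1$ in the second. A Laurent series whose leading term is a square is itself a square. So every factor of \eqref{eq:A} is a square in $K^+$.
\end{proof}

\section{Maximality in bidegree $(2,b)$}\label{sec:max}

\begin{theorem}\label{thm:max}
Let $b\geq1$ and $0\le g\le b-1$, and let $k$ be a large field of characteristic zero. There is a generic configuration of $2b+3+g$ points of $X(k)$ such that all the
\[ N(2,b,g)=4^{\,b-1-g}\binom{b+g+1}{2g+2} \]
curves of bidegree $(2,b)$ and genus $g$ through it are defined over $k$.
\end{theorem}

\begin{proof}
In any floor diagram, the total weight entering a floor is at most $a$. For $a=2$ it follows that every diagram is simple. By Proposition \ref{prop:simple}, all the curves through a monotone family are defined over $K^+$. For $k=\R$ we conclude by \eqref{eq:R}.

In general, let $Y$ be the $\Q$-scheme of finite type parametrizing a point of $U$ together with an ordering of the $N(2,b,g)$ curves through it. We have shown that $Y(K^+)\ne\emptyset$. The field $K^+$ embeds in an iterated Laurent series field $k(\!(t_1)\!)\cdots(\!(t_{2n+1})\!)$. A large field is existentially closed in its field of Laurent series \cite[Proposition 1.1]{Po}, which is again large. Applying this $2n+1$ times gives $Y(k)\neq\emptyset$.

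It remains to evaluate $N(2,b,g)$; for $g=0$ the value is classical \cite{DI}. Cut a diagram at its floors of valence at least $3$, and record the number of marks by a variable $z$. Each piece is either one chain of weight $2$ or an unordered pair of chains of weight $1$, and every chain carries an odd number of marks. Counted with multiplicity, the two kinds of pieces have generating series
\[ \sum_{\ell\ \rm odd}2^{\ell+1}z^\ell=\frac{4z}{1-4z^2},\qquad
\frac12\sum_{\ell\ge2\ \rm even}2^{\ell-1}z^\ell=\frac{z^2}{1-4z^2}. \]
A diagram of genus $g$ has $g+2$ pairs of chains of weight $1$. Two consecutive pairs are separated either by a $4$-valent floor, or by two trivalent floors joined by a chain of weight $2$. Such a junction contributes $z+4z^3/(1-4z^2)=z/(1-4z^2)$. So $N(2,b,g)$ is the coefficient of $z^{2b+3+g}$ in $z^{3g+5}(1-4z^2)^{-2g-3}$, which is the stated number.
\end{proof}

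\begin{corollary}\label{cor:plane}
Let $d\ge3$ and $0\le g\le d-2$. There are real points $p_0,\dots,p_{2d+1+g}$ of $\PP^2$ in general position such that all irreducible curves of degree $d$ and genus $g$ which have multiplicity $d-2$ at $p_0$ and pass through the other points are real.
\end{corollary}

\begin{proof}
Take $b=d-1$ in Theorem \ref{thm:max}. Blow up one point of the configuration and contract the two rulings through it. This real birational map identifies the curves of bidegree $(2,b)$ through the configuration with the plane curves of degree $d$ which pass through the remaining points and have multiplicities $d-2$ and $1$ at the images of the two rulings.
\end{proof}

\section{From floor diagrams to Hurwitz numbers}\label{sec:hurwitz}

From now on $a$ and $g$ are fixed and $b\to\infty$. Thus $n\asymp b$ and $a^n\asymp a^{2b}$.

\subsection{Shapes}
Erase the bivalent floors of a diagram $D$, and forget the marks but keep the order $v_1<\dots<v_s$ of the remaining floors. We call the resulting weighted oriented graph $G$ the \emph{shape} of $D$. By Euler's formula, $G$ has $E=s-1+g+2a$ edges, and
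\begin{equation}\label{eq:euler}
\sum_{j=1}^s(\operatorname{val}(v_j)-2)=r.
\end{equation}
So $1\le s\le r$, with $s=r$ exactly when $G$ is trivalent. The weights are at most $a$, so the shapes belong to a finite set independent of $b$. Automorphisms of a shape are required to fix its vertices.

For $0\le j\le s$, we say that an edge of $G$ \emph{crosses level $j$} if it starts at $-\infty$ or at some $v_i$ with $i\le j$, and ends at $+\infty$ or at some $v_i$ with $i>j$. The edges crossing any level have total weight $a$.

An edge $c$ of $G$ is a chain of elevators and bivalent floors of $D$. It carries an odd number $\ell_c$ of marks, of which $(\ell_c+1)/2$ are on elevators. Hence
\begin{equation}\label{eq:mult}
m(D)=\prod_c w(c)^{\ell_c+1}.
\end{equation}
Given positive numbers $\lambda_c$ indexed by the edges of $G$, let $Z_G(\lambda)$ be the sum of $\prod_c\lambda_c^{\ell_c}$ over the pairs consisting of a floor diagram and an isomorphism of its shape with $G$. Each diagram of shape $G$ occurs in $|\Aut G|$ pairs.

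\begin{lemma}\label{lem:Z}
\begin{itemize}
\item[(i)] For $\lambda_c=w(c)$, we have
\[ Z_G(w)=2^{1-E}\,\frac{n^s}{s!}\,a^{n-s}+O(n^{s-1}a^n). \]
\item[(ii)] Let $1\leq\lambda_c\le w(c)$ be integers. Let $k$ be the number of levels such that $\lambda_c=w(c)$ for all edges $c$ crossing that level. Then $Z_G(\lambda)=O(n^{k-1}a^n)$.
\end{itemize}
\end{lemma}

\begin{proof}
To specify a pair in the definition of $Z_G$, we first choose the marks of $v_1,\dots,v_s$. They divide the other $n-s$ marks into $s+1$ possibly empty intervals, numbered $0,\dots,s$. We then assign each mark of the $j$-th interval to an edge crossing level $j$. The only condition is that every edge receives an odd number of marks. Indeed, the marks on an edge are alternately elevators and floors, and Euler's formula forces the total number of floors to be $b$.

We impose the parity condition by summing over signs $\sigma\in\{\pm1\}^E$. Let $\Lambda_j^\sigma$ be the sum of $\sigma_c\lambda_c$ over the edges crossing level $j$. Then
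\[ Z_G(\lambda)=2^{-E}\sum_\sigma\Big(\prod_c\sigma_c\Big)\,[z^{n-s}]\prod_{j=0}^s\frac1{1-\Lambda_j^\sigma z}. \]
We have $|\Lambda_j^\sigma|\le a$. If each of the values $a$ and $-a$ occurs at most $k\geq1$ times among the $\Lambda^\sigma_j$, then partial fractions show that the term of $\sigma$ is $O(n^{k-1}a^n)$. This proves (ii), where $k\ge1$ because the unbounded edges have weight $1$.

For (i), note that every edge crosses some level. So the $\Lambda^\sigma_j$ are all equal to $a$, or all equal to $-a$, only if $\sigma$ is constant. The other terms are $O(n^{s-1}a^n)$. Since $E+n-s$ is even, each of the two constant signs contributes $2^{-E}\binom ns a^{n-s}$.
\end{proof}

\subsection{Trivalent shapes}
Trivalent shapes are the monodromy graphs of \cite{CJM}. The following count is due to these authors, and we recall its proof.

\begin{lemma}\label{lem:H}
The sum of $|\Aut G|^{-1}\prod_cw(c)$ over all trivalent shapes is $H_{a,g}$. The same sum over the trivalent shapes with weights at most $2$ is $H^{\R}_{a,g}$.
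\end{lemma}

\begin{proof}
Let $(\tau_1,\dots,\tau_r)$ be a tuple counted by $H_{a,g}$. Multiplication by $\tau_j$ either joins two cycles of $\tau_{j-1}\cdots\tau_1$ or cuts one cycle in two. Recording these operations gives a trivalent shape, in which the edges crossing level $j$ are the cycles of $\tau_j\cdots\tau_1$, weighted by their lengths. The graph is connected exactly because the tuple generates $S_a$. Its weights are at most $2$ exactly when all the partial products have order at most $2$.

Let us count tuples together with an isomorphism of their shape with $G$. There are $a!$ ways to match the initial cycles with the incoming unbounded edges. There are $w_1w_2$ ways to join two given cycles of lengths $w_1$ and $w_2$. There are $w$ ways to cut a cycle of length $w$ into an ordered pair of cycles of prescribed lengths. The total is $a!\prod_cw(c)$, and each tuple is counted $|\Aut G|$ times.
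\end{proof}

\begin{proposition}\label{prop:asym}
Put $T_b=2^{4-4a-3g}\,a^{n-r}n^r/r!$. Then
\[ N(a,b,g)=\big(H_{a,g}+O(1/b)\big)T_b,\qquad N^{\rm s}(a,b,g)=\big(H^{\R}_{a,g}+O(1/b)\big)T_b. \]
\end{proposition}

\begin{proof}
By \eqref{eq:mult}, the diagrams of shape $G$ have total multiplicity
\[ \frac{\prod_cw(c)}{|\Aut G|}\,Z_G(w). \]
By Lemma \ref{lem:Z}(i), this is $O(T_b/b)$ unless $G$ is trivalent. If $G$ is trivalent, then $E=4a+3g-3$, and so $Z_G(w)=(1+O(1/b))T_b$. A diagram of trivalent shape is simple if and only if its weights are at most $2$. We conclude by Theorem \ref{thm:corr} and Lemma \ref{lem:H}.
\end{proof}

\section{The largest and the smallest real counts}\label{sec:asym}

The flags at the bivalent floors of a diagram $D$ form a forest $\cF_D$. It has one path for each edge $c$ of the shape, consisting of $\ell_c-1$ flags of weight $w(c)$. By \eqref{eq:upper} and \eqref{eq:mult}, every stretched family satisfies
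\begin{equation}\label{eq:chain}
R_D(\bP)\le\prod_cw(c)^2\prod_{\phi\in\cF_D}\nu_\phi.
\end{equation}
For $\phi=(v,e)\in\cF_D$, the element $A_\phi$ is $x_e/x_v$ times a $w(e)$-th power. Therefore
\begin{equation}\label{eq:nu}
\nu_\phi=\begin{cases}1&\text{if $w(e)$ is odd,}\\ 1+\operatorname{sign}(\xi_v\xi_e)&\text{if $w(e)$ is even.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:ratio}
Uniformly over stretched families $\bP$, we have
\[ \frac{R(\bP)}{N(a,b,g)}\le\frac{H^{\R}_{a,g}}{H_{a,g}}+O(1/b). \]
For monotone families, equality holds up to $O(1/b)$.
\end{theorem}

\begin{proof}
The lower bound for monotone families follows from Propositions \ref{prop:simple} and \ref{prop:asym}.

For the upper bound, the simple diagrams contribute at most $N^{\rm s}(a,b,g)$ to \eqref{eq:R}, and the diagrams of non-trivalent shape contribute $O(T_b/b)$. Any other diagram has a trivalent shape $G$ with an edge of weight at least $3$. Put $\lambda_c=\gcd(2,w(c))$. By \eqref{eq:chain} and \eqref{eq:nu}, the diagrams of shape $G$ contribute $O(Z_G(\lambda))$. At least one of the $r+1$ levels is crossed by an edge with $\lambda_c<w(c)$. So Lemma \ref{lem:Z}(ii) gives $Z_G(\lambda)=O(n^{r-1}a^n)=O(T_b/b)$. We conclude by Proposition \ref{prop:asym}.
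\end{proof}

Changing only the signs of the coordinates $x_i$ halves the exponent of $b$.

\begin{proposition}\label{prop:min}
The minimum of $R(\bP)$ over stretched families is $\asymp b^{a-1+g}a^{2b}$. So is the number of floor diagrams with all weights equal to $1$.
\end{proposition}

\begin{proof}
Take a stretched family, and multiply the $\xi_i$ by independent uniform random signs. The family remains stretched. Since $\cF_D$ is a forest, the variables $\nu_\phi$ for $\phi\in\cF_D$ are independent, and by \eqref{eq:nu} each has mean $1$. By \eqref{eq:chain}, the mean of $R(\bP)$ is therefore $O(\sum_GZ_G(1))$.

Call a level of $G$ \emph{unramified} if all the edges crossing it have weight $1$, so that there are $a$ of them. Passing a vertex $v$ changes the number of crossing edges by an integer congruent to $\operatorname{val}(v)$ modulo $2$. Hence the sum of $\operatorname{val}(v)-2$ over the vertices between two distinct unramified levels is even and positive. By \eqref{eq:euler}, there are at most $r/2+1$ unramified levels. Lemma \ref{lem:Z}(ii) gives $Z_G(1)=O(n^{r/2}a^n)$. So $R(\bP)=O(n^{r/2}a^n)$ for some choice of signs.

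Conversely, if all the weights of $D$ are $1$, then $\cA_D=K$, and $R_D(\bP)=1$ for every stretched family. It remains to find enough such diagrams. Take $a$ parallel strands of weight $1$. Pinch the strands $i$ and $i+1$ together successively for $i=1,\dots,a-1$, and then pinch the first two strands $g$ more times. This gives a shape with $r/2=a-1+g$ vertices, all $4$-valent. By Lemma \ref{lem:Z}(i), it is the shape of $\asymp n^{r/2}a^n$ diagrams.
\end{proof}

\begin{theorem}\label{thm:extremes}
Let $g=0$. As $\bp$ ranges over all generic real configurations,
\[ \min_{\bp}R(\bp)\asymp W(a,b)\asymp b^{a-1}a^{2b},\qquad
\max_{\bp}R(\bp)\asymp N(a,b,0)\asymp b^{2a-2}a^{2b}. \]
\end{theorem}

\begin{proof}
By Welschinger's theorem \cite{We}, we have $W(a,b)\le R(\bp)\le N(a,b,0)$ for every generic real $\bp$. By \cite[Theorem 3.9]{BM}, $W(a,b)$ is the number of floor diagrams of genus zero with all weights odd. In particular it is at least the number of diagrams with all weights $1$. The first assertion now follows from Proposition \ref{prop:min}. The second follows from Theorem \ref{thm:ratio}, Proposition \ref{prop:asym} and the positivity of $H^{\R}_{a,0}$.
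\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} H.~Arg\"uz and P.~Bousseau, \emph{Real log curves in toric varieties, tropical curves, and log Welschinger invariants}, Ann. Inst. Fourier \textbf{72} (2022).

\bibitem{BPR} M.~Baker, S.~Payne and J.~Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, in: Tropical and non-Archimedean geometry, Contemp. Math. \textbf{605}, Amer. Math. Soc., 2013.

\bibitem{Be} B.~Bertrand, \emph{Real Zeuthen numbers for two lines}, Int. Math. Res. Not. (2008); arXiv:0710.1095.

\bibitem{BM} E.~Brugall\'e and G.~Mikhalkin, \emph{Floor decompositions of tropical curves: the planar case}, Proceedings of the G\"okova Geometry-Topology Conference 2008; arXiv:0812.3354.

\bibitem{CJM} R.~Cavalieri, P.~Johnson and H.~Markwig, \emph{Tropical Hurwitz numbers}, J. Algebraic Combin. \textbf{32} (2010), 241--265.

\bibitem{DI} P.~Di Francesco and C.~Itzykson, \emph{Quantum intersection rings}, in: The moduli space of curves, Progr. Math. \textbf{129}, Birkh\"auser, 1995.

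\bibitem{Fu} W.~Fulton, \emph{Introduction to intersection theory in algebraic geometry}, CBMS Regional Conf. Ser. in Math. \textbf{54}, Amer. Math. Soc., 1984.

\bibitem{GMR} M.~Guay-Paquet, H.~Markwig and J.~Rau, \emph{The combinatorics of real double Hurwitz numbers with real positive branch points}, Int. Math. Res. Not. (2016); arXiv:1409.8095.

\bibitem{IKS} I.~Itenberg, V.~Kharlamov and E.~Shustin, \emph{Logarithmic equivalence of Welschinger and Gromov--Witten invariants}, Russian Math. Surveys \textbf{59} (2004); arXiv:math/0407188.

\bibitem{JP} A.~Jaramillo Puentes and S.~Pauli, \emph{A quadratically enriched correspondence theorem}, preprint, 2023.

\bibitem{Mi} G.~Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\R^2$}, J. Amer. Math. Soc. \textbf{18} (2005), 313--377.

\bibitem{Po} F.~Pop, \emph{Embedding problems over large fields}, Ann. of Math. \textbf{144} (1996), 1--34.

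\bibitem{RTV} F.~Ronga, A.~Tognoli and T.~Vust, \emph{The number of conics tangent to five given conics: the real case}, Rev. Mat. Univ. Complut. Madrid \textbf{10} (1997), 391--421.

\bibitem{Sh} E.~Shustin, \emph{A tropical approach to enumerative geometry}, Algebra i Analiz \textbf{17} (2005), 170--214.

\bibitem{So} F.~Sottile, \emph{Enumerative real algebraic geometry}, arXiv:math/0107179.

\bibitem{Ty} I.~Tyomkin, \emph{Tropical geometry and correspondence theorems via toric stacks}, Math. Ann. \textbf{353} (2012); arXiv:1001.1554.

\bibitem{Va} R.~Vakil, \emph{Schubert induction}, Ann. of Math. \textbf{164} (2006), 489--512.

\bibitem{We} J.-Y.~Welschinger, \emph{Invariants of real symplectic $4$-manifolds and lower bounds in real enumerative geometry}, Invent. Math. \textbf{162} (2005), 195--234.

\end{thebibliography}
\end{document}
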